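\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \E {\mathbb E}
\def \F {\mathbb F}
\def \U {\mathcal U}
\def \V {\mathcal V}
\def \M {\mathcal M}
\def \Sol {\mathcal S}
\def \htop {h_{\mathrm{top}}}

\numberwithin{equation}{section}

\begin{document}

\title[A minimax local variational principle]{A minimax local variational principle \\ and a characterization of amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy of a finite cover is compared with that of the partitions
finer than it. For any action of a countable discrete infinite amenable
group, free or not, it is shown that the topological entropy of an open
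cover is the infimum of the topological entropies of these partitions,
which may be taken clopen if the space is zero-dimensional. This
strengthens the local variational principle of Huang, Ye and Zhang and
gives its minimax form, which they asked for. Moreover, amenability is
shown to be the exact range of the principle among infinite sofic groups:
for every non-amenable sofic group and every sofic approximation it fails
on full shifts by an arbitrarily large factor.
\end{abstract}

\maketitle

\section{Introduction}

Local entropy theory began with Blanchard's entropy pairs \cite{B}. To
relate them to invariant measures, Blanchard, Glasner and Host \cite{BGH}
proved that for each finite open cover $\U$ of a $\Z$-system, some
invariant measure gives entropy at least $\htop(\U)$ to all partitions
finer than $\U$. Romagnoli \cite{R} then defined two measure-theoretic
entropies of a cover and obtained a variational principle for one of them.
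Glasner and Weiss \cite[Section 7.4]{GW} obtained it for the other. Using
a universal Rohlin lemma, they also showed that the supremum over measures
and the infimum over partitions may be exchanged.

For an action of a countable discrete infinite amenable group $G$ on a
compact metric space $X$, Huang, Ye and Zhang \cite[Theorem 5.1]{HYZ}
proved the local variational principle
\begin{equation}\label{old}
\htop(G,\U)=\max_{\mu\in\M(X,G)}\ \inf_{\alpha\succeq\U}h_\mu(G,\alpha),
\end{equation}
where $\alpha$ runs over the finite Borel partitions finer than the open
cover $\U$. Their method does not exchange the two extrema, and they asked
whether the result of Glasner and Weiss has an analogue for $G$
\cite[Question 5.5]{HYZ}. The principle was later extended to pressure
\cite{LY} and to random dynamical systems \cite{DZ}. Zhang \cite{Z} proved
a version for sofic groups, in which the measure-theoretic entropy of $\U$
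is defined by covering spaces of microstates and not by partitions.

Two questions are thus left open. Can one partition serve all measures at
once, or even all orbits? And does \eqref{old} hold beyond amenable
groups? In this paper we answer both.

\medskip

First, we prove for every action of an amenable $G$ and every finite open
cover $\U$ that
\begin{equation}\label{new}
\htop(G,\U)=\max_{\mu}\inf_{\alpha\succeq\U}h_\mu(G,\alpha)
=\inf_{\alpha\succeq\U}\sup_{\mu}h_\mu(G,\alpha)
=\inf_{\alpha\succeq\U}\htop(G,\alpha)
\end{equation}
(Theorem \ref{main}). The third expression is the one of Glasner and
Weiss. The fourth gives the strongest assertion, since $\htop(G,\alpha)$
counts the names of all points and so no null set may be discarded. The
partitions can be built from finitely many translates of $\U$, and can be
taken clopen when $X$ is zero-dimensional. To our knowledge the last
equality has not been recorded even for $G=\Z$. In fact we obtain a clopen
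partition whose entropy function lies below any prescribed continuous
strict majorant of the entropy function of $\U$ (Theorem \ref{uniform}).
These results cannot be made exact: for every such $G$ there is an example
in which none of the infima in \eqref{new} is attained at a maximizing
measure (Proposition \ref{notattained}).

Then we turn to sofic groups. If $G$ is not amenable and $C>0$, we
construct a clopen cover of a full shift such that, for every sofic
approximation, all finer partitions have Bernoulli entropy more than $C$
times the topological entropy of the cover (Theorem \ref{gap}). So
\eqref{old}, even up to a constant factor, characterizes amenability
(Corollary \ref{char}).

We note that for free actions, towers as used in \cite{GW} are now
available \cite{CJ,DH}, and the recent papers \cite{GL,ET} give clopen
tilings for free Cantor actions and for minimal principal amenable
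groupoids with an invariant measure. These do not cover a general action,
whose stabilizers may vary discontinuously. We glue partitions instead
along an almost invariant clopen set, obtained as a union of minimum cuts.
The argument rests on the classical uncrossing of submodular functions
\cite{Lo}, and the set plays the role that complemented partitions of unity
play in \cite{CETWW}. In the non-amenable case we combine the expander
codes of Tanner and of Sipser and Spielman \cite{SS} with an interpolation
argument of the kind used by Gamarnik and Sudan \cite{GS}. Linear codes
were used earlier to characterize amenability by Bartholdi \cite{Ba}. From
\cite{HYZ} we use only the basic properties in Sections 2 and 3 there, so
\eqref{old} is proved again along the way.

The paper is organized as follows. Section 2 fixes the notation and states
the known results that we need. Section 3 constructs almost invariant
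clopen sets. In Section 4 we prove \eqref{new} and its uniform version, and
show that the infima need not be attained. Section 5 treats non-amenable
sofic groups.

\section{Backgrounds of entropy for an amenable group action}

Throughout, $G$ is a countable discrete infinite group with unit $e$, and
$F(G)$ is the family of its finite non-empty subsets. In Sections 2--4 the
group is amenable. For $A,K\in F(G)$ let $\partial_KA$ be the set of
$g\in G$ such that $Kg$ meets both $A$ and $G\setminus A$. The set $A$ is
{\it $(K,\delta)$-invariant} if $|\partial_KA|<\delta|A|$. On a product
space $Y^G$ the group acts by $(gy)_k=y_{kg}$.

\subsection{Entropy of covers and partitions}

A {\it $G$-system} $(X,G)$ is an action by homeomorphisms on a compact
metric space. Let $\M(X,G)$ be the compact set of its invariant Borel
probability measures, and write $\mu(f)=\int f\,d\mu$. We denote by
$\mathcal C_X$, $\mathcal C_X^o$ and $\mathcal P_X$ the finite Borel
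covers, finite open covers and finite Borel partitions; empty members are
allowed. We write $\V\succeq\U$ if each member of $\V$ lies in a member of
$\U$. Let $N(\U)$ be the least size of a subcover, let
$\U_F=\bigvee_{g\in F}g^{-1}\U$, and let $\mathcal A(\U)$ be the smallest
$G$-invariant algebra of sets containing $\U$.

For $\U\in\mathcal C_X$, $\alpha\in\mathcal P_X$ and $\mu\in\M(X,G)$, the
limits
$$\htop(G,\U)=\lim_F\frac{\log N(\U_F)}{|F|},\qquad
h_\mu(G,\alpha)=\lim_F\frac{H_\mu(\alpha_F)}{|F|}$$
exist as $F$ becomes more and more invariant \cite[Lemma 2.4]{HYZ}. Put
$$h_\mu(G,\U)=\inf\{h_\mu(G,\alpha):\alpha\in\mathcal P_X,\ \alpha\succeq\U\}.$$
The following facts are standard; see \cite[Section 3]{HYZ} and
\cite[Chapter 9]{KL}. Item (3) is the classical variational principle
\cite{OP} for the subshift generated by $\alpha$, together with the fact
that invariant measures lift through factor maps.

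\begin{lem}\label{basic}
Let $\alpha,\beta\in\mathcal P_X$, $\U\in\mathcal C_X$, $\mu\in\M(X,G)$ and
$F,K\in F(G)$.
\begin{enumerate}
\item $h_\mu(G,\alpha)=\inf_{E\in F(G)}H_\mu(\alpha_E)/|E|\le\htop(G,\alpha)$.
It is affine in $\mu$, and upper semi-continuous (u.s.c.) in $\mu$ if
$\alpha$ is clopen.
\item $h_\mu(G,\alpha_F)=h_\mu(G,\alpha)\le h_\mu(G,\beta)+H_\mu(\alpha|\beta)$,
and $h_\mu(G,\cdot)$ is monotone and sub-additive on partitions.
\item If $\alpha$ is clopen then
$\htop(G,\alpha)=\max_{\nu\in\M(X,G)}h_\nu(G,\alpha)$.
\item If $\mu=\int\theta\,dm(\theta)$ is the ergodic decomposition then
$h_\mu(G,\U)=\int h_\theta(G,\U)\,dm(\theta)$. If $\U$ is open then
$h_\mu(G,\U)$ is u.s.c. in $\mu$.
\item For every Borel probability measure $\nu$, invariant or not,
$$H_\nu(\alpha_F)\le\frac1{|K|}\sum_{g\in F}H_\nu(\alpha_{Kg})
+|\{g\in F:K^{-1}g\not\subseteq F\}|\log\#\alpha.$$
\end{enumerate}
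\end{lem}

\subsection{Towers and stabilizers}

We need the following consequence of the Ornstein--Weiss Rohlin lemma
\cite[II.2]{OW}; see also \cite[Chapter 4]{KL}.

\begin{lem}\label{towers}
For each $\epsilon\in(0,\frac12)$ there is an integer $k$ with the following
property. Let a countable infinite amenable group $\Gamma$ act freely on a
standard probability space $(Y,\nu)$, preserving $\nu$, and let
$K\in F(\Gamma)$ and $\delta>0$. Then there are $(K,\delta)$-invariant sets
$T_1,\dots,T_k$ and Borel sets $C_1,\dots,C_k\subseteq Y$ with
$\nu(\bigcup_iT_iC_i)\ge1-\epsilon$ and
$\sum_i|T_i|\nu(C_i)\le(1-\epsilon)^{-1}$.
\end{lem}

The next result goes back to Weiss \cite{W}. It is the amenable case of
\cite[Theorem 1.1]{M}.

\begin{lem}\label{stab}
If $\mu\in\M(X,G)$ is ergodic and $h_\mu(G,\alpha)>0$ for some
$\alpha\in\mathcal P_X$, then the stabilizer $G_x$ is finite for $\mu$-a.e. $x$.
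\end{lem}

\section{Almost invariant clopen sets}

The result of this section replaces the universal Rohlin lemma. It gives
one almost invariant set on which a given function has a small integral for
all invariant measures at once.

\begin{prop}\label{cut}
Let $(X,G)$ be a $G$-system, $f:X\to\R$ locally constant, $S\in F(G)$ and
$\epsilon>0$. Then there is a clopen set $P\subseteq X$ such that for every
$\mu\in\M(X,G)$,
$$\int_Pf\,d\mu\le\min\{0,\mu(f)\}+\epsilon\quad\text{and}\quad
\sum_{s\in S}\mu(P\Delta s^{-1}P)\le\epsilon.$$
\end{prop}

\begin{proof}
Put $L=(\|f\|+\epsilon)/\epsilon$. For $x\in X$ and a finite, possibly
empty, set $A\subseteq G$ define
\begin{equation}\label{energy}
E_x(A)=\sum_{k\in G}\Big(f(kx)1_A(k)+L\sum_{s\in S}|1_A(k)-1_A(sk)|\Big).
\end{equation}
Then $E_x(Ag)=E_{gx}(A)$ for $g\in G$. Given finite sets $A_1,\dots,A_r$,
put $m=\sum_i1_{A_i}$ and $D_j=\{k:m(k)\ge j\}$. We have $\sum_{j\ge1}1_{D_j}=m$
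and
$$\sum_{j\ge1}|1_{D_j}(k)-1_{D_j}(sk)|=|m(k)-m(sk)|\le\sum_i|1_{A_i}(k)-1_{A_i}(sk)|.$$
Hence
\begin{equation}\label{uncross}
\sum_{j\ge1}E_x(D_j)\le\sum_iE_x(A_i).
\end{equation}
Call a finite set $A$ {\it $x$-tight} if $E_x(A)\le E_x(A')$ for all
$A'\subseteq A$.

\medskip
\noindent{\bf Claim.} A finite union $W$ of $x$-tight sets is $x$-tight.

\begin{proof}[Proof of Claim]
If $A$ is $x$-tight and $C$ is finite, then \eqref{uncross} with $r=2$ gives
$E_x(C\cup A)\le E_x(C)+E_x(A)-E_x(C\cap A)\le E_x(C)$. Start from any
$C\subseteq W$ and adjoin the tight sets one at a time to get
$E_x(W)\le E_x(C)$.
\end{proof}

Choose $F\in F(G)$ with $L\sum_{s\in S}|F\Delta s^{-1}F|\le\epsilon|F|$.
Let $M(x)$ be the first subset of $F$, in a fixed order, that minimizes
$E_x$ among the subsets of $F$. It is locally constant in $x$, and
$M(gx)g$ is $x$-tight for every $g$. Comparing $M(x)$ with $\emptyset$ and
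with $F$, we get for every $\mu\in\M(X,G)$
\begin{equation}\label{window}
\int E_x(M(x))\,d\mu(x)\le|F|\big(\min\{0,\mu(f)\}+\epsilon\big).
\end{equation}
Put $W(x)=\bigcup_{g\in G}M(gx)g$ and $P=\{x:e\in W(x)\}$. The set
$P=\bigcup_{h\in F}\{x:h\in M(h^{-1}x)\}$ is clopen. Since $W(kx)k=W(x)$, we
have $k\in W(x)$ if and only if $kx\in P$.

For $R\in F(G)$ let $W_R(x)=\bigcup_{g\in R}M(gx)g$, which is $x$-tight by
the Claim. Apply \eqref{uncross} to the sets $M(gx)g$, $g\in R$. Each
element of $G$ lies in at most $|F|$ of them, so $D_j=\emptyset$ for
$j>|F|$. Also $D_j\subseteq W_R(x)$. Therefore
\begin{equation}\label{average}
|F|\,E_x(W_R(x))\le\sum_{j=1}^{|F|}E_x(D_j)\le\sum_{g\in R}E_{gx}(M(gx)).
\end{equation}
Let $u=f1_P+L\sum_{s\in S}1_{P\Delta s^{-1}P}$ and
$K=\{e\}\cup F^{-1}\cup F^{-1}S$. Consider the $k$-th term of
\eqref{energy} for $A=W_R(x)$. If $Kk\subseteq R$, then $W_R(x)$ and $W(x)$
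agree on $\{k\}\cup Sk$, and the term is $u(kx)$. If $Kk\cap R=\emptyset$,
the term is $0$. So
$$\Big|E_x(W_R(x))-\sum_{k\in R}u(kx)\Big|\le2(\|f\|+L|S|)\,|\partial_KR|.$$
Integrate, use \eqref{window} and \eqref{average}, divide by $|R|$ and let
$R$ run through a F\o lner sequence. This yields
$$\int_Pf\,d\mu+L\sum_{s\in S}\mu(P\Delta s^{-1}P)=\mu(u)\le\min\{0,\mu(f)\}+\epsilon.$$
The first assertion follows at once. The second follows from
$\int_Pf\,d\mu\ge-\|f\|$ and the choice of $L$.
\end{proof}

\section{A minimax local variational principle}

We prove the following two theorems, in which $(X,G)$ is any $G$-system.

\begin{thm}[Minimax Local Variational Principle]\label{main}
For every $\U\in\mathcal C_X$,
\begin{equation}\label{comb}
\htop(G,\U)=\inf\{\htop(G,\alpha):\alpha\in\mathcal P_X,\
\alpha\succeq\U,\ \alpha\subseteq\mathcal A(\U)\}.
\end{equation}
If $\U$ is open then all the equalities in \eqref{new} hold, and the maximum
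is attained at an ergodic measure. If moreover $X$ is zero-dimensional, the
infima in \eqref{new} may be restricted to clopen partitions.
\end{thm}

\begin{thm}\label{uniform}
Let $\U\in\mathcal C_X^o$, and let $\psi:\M(X,G)\to\R$ be lower
semi-continuous with $h_\mu(G,\U)<\psi(\mu)$ for all $\mu$. Then there is
$\alpha\in\mathcal P_X$ finer than $\U$, clopen if $X$ is zero-dimensional,
such that
$$h_\mu(G,\alpha)<\psi(\mu)\ \text{ for all }\mu\in\M(X,G)\quad\text{and}\quad
\htop(G,\alpha)\le\sup\psi.$$
\end{thm}

\begin{cor}
For $\U\in\mathcal C_X^o$ there are partitions $\alpha_n\succeq\U$, clopen if
$X$ is zero-dimensional, such that $\htop(G,\alpha_n)\to\htop(G,\U)$ and
$h_\mu(G,\alpha_n)\to h_\mu(G,\U)$ for every $\mu\in\M(X,G)$.
\end{cor}

\begin{proof}
The function $\mu\mapsto h_\mu(G,\U)$ is u.s.c. and at most $\htop(G,\U)$.
So it is the decreasing limit of continuous functions
$\psi_n\le\htop(G,\U)$. Apply Theorem \ref{uniform} to $\psi_n+\frac1n$.
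\end{proof}

\subsection{The bound for a single measure}

For open covers the next inequality is one half of \eqref{old}. We give a
direct proof, without orbit equivalence.

\begin{prop}\label{single}
$h_\mu(G,\U)\le\htop(G,\U)$ for all $\U\in\mathcal C_X$ and $\mu\in\M(X,G)$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}~(4) we may assume that $\mu$ is ergodic, and by Lemma
\ref{stab} that almost all stabilizers are finite. There are countably many
finite subgroups, and $G_{gx}=gG_xg^{-1}$. So $G_x$ lies almost surely in one
conjugacy class, whose members have equal probability and hence are finite
in number. By Dicman's lemma \cite[14.5.7]{Ro}, a finite
conjugation-invariant set of torsion elements generates a finite normal
subgroup. Thus there are a finite normal subgroup $G_0$ and an invariant
conull Borel set $X_0$ with $G_x\subseteq G_0$ for $x\in X_0$. Then $G/G_0$
acts freely on $X_0/G_0$.

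Write $h=\htop(G,\U)$ and $\eta(t)=-t\log t-(1-t)\log(1-t)$, and fix
$\epsilon\in(0,\frac12)$. Apply Lemma \ref{towers} to this free action and
take preimages. We get sets $T_i=T_iG_0\in F(G)$, as invariant as we please,
and $G_0$-invariant Borel sets $C_i\subseteq X_0$, $1\le i\le k$, such that
$$\mu(Y)\ge1-\epsilon\ \text{ for }Y=\bigcup_iT_iC_i,\qquad
\sum_i|T_i|\mu(C_i)\le\frac{|G_0|}{1-\epsilon}.$$
Since $k$ depends only on $\epsilon$, and sufficiently invariant sets are
large, we may also assume
$$\log\big(2^{|G_0|}N(\U_{T_i})\big)\le(h+\epsilon)|T_i|\ \text{ for all }i,
\qquad\sum_i\eta(\mu(C_i))\le\epsilon.$$

Choose a Borel set $B_i\subseteq C_i$ containing one point of each
$G_0$-orbit in $C_i$, so that $T_iB_i=T_iC_i$. Split $B_i$ into at most
$N(\U_{T_i})$ Borel pieces, each inside a member of $\U_{T_i}$. Let $\xi_i$
consist of these pieces and $X\setminus B_i$. The set $X\setminus C_i$ is an
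atom of $(\xi_i)_{G_0}$. The atom of a point $x\in C_i$ is determined by
$\{g\in G_0:gx\in B_i\}$ and by the piece containing the single point of
$G_0x\cap B_i$. So by Lemma \ref{basic}~(1),
$$h_\mu(G,\xi_i)\le\frac1{|G_0|}\Big(\eta(\mu(C_i))+\mu(C_i)(h+\epsilon)|T_i|\Big),$$
and $\xi=\bigvee_i\xi_i$ satisfies
$h_\mu(G,\xi)\le\epsilon+(h+\epsilon)/(1-\epsilon)$.

The set $Y$ is the union of the sets $tB$, where $B$ is a piece of $B_i$ and
$t\in T_i$. Each $tB$ lies in a member of $\U$ and is a union of atoms of
$\xi_E$, where $E=\bigcup_iT_i^{-1}$. Let $\beta$ consist of $Y$ and at most
$\#\U$ sets which partition $X\setminus Y$, each inside a member of $\U$.
Then $\xi_E\vee\beta\succeq\U$, so
$$h_\mu(G,\U)\le h_\mu(G,\xi)+H_\mu(\beta)
\le\epsilon+\frac{h+\epsilon}{1-\epsilon}+\eta(\epsilon)+\epsilon\log\#\U.$$
Now let $\epsilon\to0$.
\end{proof}

\subsection{The zero-dimensional case}

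In this subsection $X$ is zero-dimensional and
$\U=\{U_1,\dots,U_d\}\in\mathcal C_X^o$. Let $\U^*$ be the set of clopen
partitions $\{A_1,\dots,A_d\}$ with $A_i\subseteq U_i$. Let $\Phi$ be the
set of locally constant $f:X\to\R$ for which some $\alpha\in\U^*$ satisfies
$h_\nu(G,\alpha)\le\nu(f)$ for all $\nu\in\M(X,G)$. We call such an $\alpha$
a {\it witness} for $f$.

\begin{lem}\label{envelope}
$h_\mu(G,\U)=\inf_{f\in\Phi}\mu(f)$ for each $\mu\in\M(X,G)$.
\end{lem}

\begin{proof}
The inequality $\le$ is clear. Let $\epsilon>0$ and let $\beta\succeq\U$ be
a Borel partition. Merging atoms does not increase entropy, so assume
$\beta=\{B_1,\dots,B_d\}$ with $B_i\subseteq U_i$. Take compact sets
$C_i\subseteq B_i$. The open sets
$O_i=U_i\setminus\bigcup_{j\ne i}C_j\supseteq B_i$ cover $X$, so there is a
clopen partition $\alpha=\{A_1,\dots,A_d\}$ with $A_i\subseteq O_i$.
Necessarily $C_i\subseteq A_i$. If all $\mu(B_i\setminus C_i)$ are small
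enough then $H_\mu(\alpha|\beta)<\epsilon$. Hence there is $K\in F(G)$ with
$H_\mu(\alpha_K)/|K|<h_\mu(G,\beta)+\epsilon$.

Choose a strictly positive probability vector $p$ on the non-empty atoms of
$\alpha_K$ with $p(A)\ge e^{-\epsilon}\mu(A)$, and let
$f=-\frac1{|K|}\log p(A)$ on $A$. For each $\nu\in\M(X,G)$, Lemma
\ref{basic}~(1) and Gibbs' inequality give
$h_\nu(G,\alpha)\le H_\nu(\alpha_K)/|K|\le\nu(f)$. So $f\in\Phi$, and
$\mu(f)<h_\mu(G,\beta)+2\epsilon$.
\end{proof}

The key lemma says that $\Phi$ is almost directed downwards.

\begin{lem}\label{glue}
For $f_0,f_1\in\Phi$ and $\epsilon>0$ there is $f\in\Phi$ such that
$\mu(f)\le\min\{\mu(f_0),\mu(f_1)\}+2\epsilon$ for all $\mu\in\M(X,G)$.
\end{lem}

\begin{proof}
Let $\alpha_i=\{A^i_1,\dots,A^i_d\}$ be a witness for $f_i$, $i=0,1$. Let
$S_n\in F(G)$ increase to $G$, and let $P_n$ be given by Proposition
\ref{cut} for $f_1-f_0$, $S_n$ and $\frac1n$. Let $\varphi_n$ equal $f_1$ on
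$P_n$ and $f_0$ elsewhere. Then for all $\mu$,
$$\mu(\varphi_n)=\mu(f_0)+\int_{P_n}(f_1-f_0)\,d\mu\le\min\{\mu(f_0),\mu(f_1)\}+\tfrac1n.$$
Let $\gamma_n\in\U^*$ have the atoms
$(A^1_j\cap P_n)\cup(A^0_j\setminus P_n)$. It is enough to show that
$\gamma_n$ is a witness for $\varphi_n+\epsilon$ for some $n>1/\epsilon$.

Otherwise, for all large $n$ there is $\mu_n\in\M(X,G)$ with
$h_{\mu_n}(G,\gamma_n)>\mu_n(\varphi_n)+\epsilon$. On the $G$-system
$X\times\{0,1\}^G$ consider the continuous function
$\varphi(x,w)=f_{w_e}(x)$ and the clopen partition $\gamma$ with atoms
$\{(x,w):x\in A^{w_e}_j\}$. The equivariant map
$x\mapsto(x,(1_{P_n}(kx))_{k\in G})$ pulls $\varphi$ and $\gamma$ back to
$\varphi_n$ and $\gamma_n$. Let $\nu$ be a limit point of the images of the
measures $\mu_n$ under these maps. By upper semi-continuity,
$h_\nu(G,\gamma)\ge\nu(\varphi)+\epsilon$.

On the other hand $\mu_n(P_n\Delta s^{-1}P_n)\to0$ for every $s\in G$. So
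$w$ is $\nu$-a.s. one of the constant configurations $\mathbf 0,\mathbf 1$.
Thus
$\nu=t_0\,\nu_0\times\delta_{\mathbf 0}+t_1\,\nu_1\times\delta_{\mathbf 1}$
with $\nu_i\in\M(X,G)$, $t_i\ge0$ and $t_0+t_1=1$. By affinity,
$$h_\nu(G,\gamma)=\sum_{i=0}^1t_ih_{\nu_i}(G,\alpha_i)\le\sum_{i=0}^1t_i\nu_i(f_i)=\nu(\varphi),$$
a contradiction.
\end{proof}

\begin{prop}\label{zerodim}
Theorem \ref{uniform} holds when $X$ is zero-dimensional. Moreover, in this
case
$\htop(G,\U)=\max_\mu h_\mu(G,\U)=\inf_{\alpha\in\U^*}\htop(G,\alpha)$.
\end{prop}

\begin{proof}
By Lemma \ref{envelope} the open sets $\{\mu:\mu(f)<\psi(\mu)\}$,
$f\in\Phi$, cover $\M(X,G)$. Choose $f_1,\dots,f_r$ giving a finite
subcover. The function $\psi(\mu)-\min_i\mu(f_i)$ is positive and lower
semi-continuous, so it has a positive minimum. Applying Lemma \ref{glue}
$r-1$ times with a small $\epsilon$, we obtain $f\in\Phi$ with
$\mu(f)<\psi(\mu)$ for all $\mu$. A witness $\alpha$ for $f$ is as required,
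since $\htop(G,\alpha)\le\sup\psi$ by Lemma \ref{basic}~(3).

Taking for $\psi$ any constant larger than $\max_\mu h_\mu(G,\U)$, and then
using Proposition \ref{single}, we get
$$\htop(G,\U)\le\inf_{\alpha\in\U^*}\htop(G,\alpha)\le\max_\mu h_\mu(G,\U)\le\htop(G,\U).\qedhere$$
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
Let $\U=\{U_1,\dots,U_d\}\in\mathcal C_X$, and let $\{U_i\}_{i\in I}$ be a
countable family of Borel sets extending it. Define an equivariant Borel
map
$$\kappa:X\to(\{0,1\}^I)^G,\qquad\kappa(x)_g=(1_{U_i}(gx))_{i\in I},$$
and let $Z$ be the closure of $\kappa(X)$. This is a zero-dimensional
$G$-system. The sets $V_i=\{z\in Z:z_e(i)=1\}$, $1\le i\le d$, form a clopen
cover $\V$ of $Z$ with $\kappa^{-1}\V=\U$. As $\kappa(X)$ is dense, finitely
many clopen sets cover $Z$ if and only if their preimages cover $X$. Hence
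\begin{equation}\label{pull}
\htop(G,\kappa^{-1}\mathcal W)=\htop(G,\mathcal W)\quad
\text{for each finite clopen cover $\mathcal W$ of }Z.
\end{equation}

First take $I=\{1,\dots,d\}$. Clopen subsets of $Z$ then pull back into
$\mathcal A(\U)$. So \eqref{comb} follows from \eqref{pull} and Proposition
\ref{zerodim} applied to $\V$.

Now let $\U$ be open, and let $\{U_i\}_{i\in I}$ consist of $\U$ and a
countable base of open sets. Let $\Gamma$ be the closure of
$\{(\kappa(x),x):x\in X\}$ in $Z\times X$. For $(z,x)\in\Gamma$ and $i\in I$,
$$x\in U_i\ \Longrightarrow\ z_e(i)=1\ \Longrightarrow\ x\in\overline{U_i}.$$
So $z$ determines $x$, and $\Gamma$ is the graph of a continuous equivariant
map $\pi:Z\to X$. It satisfies $\pi\circ\kappa=\mathrm{id}$ and
$\pi^{-1}\U\succeq\V$. In particular
$h_\nu(G,\V)\le h_{\pi\nu}(G,\U)$ for $\nu\in\M(Z,G)$. By \eqref{pull},
Proposition \ref{zerodim} and \eqref{comb},
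\begin{align*}
\htop(G,\U)&=\max_\nu h_\nu(G,\V)\le\max_\mu h_\mu(G,\U)
\le\inf_{\alpha\succeq\U}\sup_\mu h_\mu(G,\alpha)\\
&\le\inf_{\alpha\succeq\U}\htop(G,\alpha)=\htop(G,\U).
\end{align*}
This is \eqref{new}. Lemma \ref{basic}~(4) gives an ergodic maximizing
measure. The assertion on clopen partitions follows from Proposition
\ref{zerodim}.

Finally, let $\psi$ be as in Theorem \ref{uniform}. Apply Proposition
\ref{zerodim} to $\V$ and the function $\nu\mapsto\psi(\pi\nu)$, obtaining a
clopen partition $\gamma\succeq\V$. Then $\alpha=\kappa^{-1}\gamma$ is finer
than $\U$, and
$h_\mu(G,\alpha)=h_{\kappa\mu}(G,\gamma)<\psi(\pi\kappa\mu)=\psi(\mu)$ for
all $\mu$. Also $\htop(G,\alpha)=\htop(G,\gamma)\le\sup\psi$.
\end{proof}

\subsection{The infima need not be attained}

The following example is a standard source in rate-distortion theory.

\begin{prop}\label{notattained}
Let $X=(\Z/3\Z)^G$, let $\mu$ be the uniform Bernoulli measure, and let $\U$
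consist of the three sets $U_a=\{x:x_e\ne a\}$. Then
$\htop(G,\U)=\log\frac32$, while $h_\mu(G,\alpha)>\log\frac32$ for every
Borel partition $\alpha\succeq\U$.
\end{prop}

\begin{proof}
Choose $\lceil2|F|(3/2)^{|F|}\rceil$ words $y\in(\Z/3\Z)^F$ independently
and uniformly. A given word lies in none of the corresponding members
$\bigcap_{g\in F}g^{-1}U_{y_g}$ of $\U_F$ with probability at most
$e^{-2|F|}<3^{-|F|}$. So some choice gives a subcover, and
$\htop(G,\U)\le\log\frac32$.

We may assume $\alpha=\{A_a\}$ with $A_a\subseteq U_a$. Define $y_g$ by
$gx\in A_{y_g}$, so that $y_g\ne x_g$. Fix $K\in F(G)$. Apply Lemma
\ref{basic}~(5) to the measures conditioned on $y_{KF}$. As $F$ becomes more
and more invariant,
$$|F|\log3\le H(y_{KF})+H(x_F|y_{KF})
\le H(y_{KF})+\frac{|F|}{|K|}H(x_K|y_K)+o(|F|).$$
Therefore
$$\log3\le h_\mu(G,\alpha)+\frac1{|K|}H(x_K|y_K)\le h_\mu(G,\alpha)+\log2.$$
With Proposition \ref{single} this gives $\htop(G,\U)=\log\frac32$.

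Suppose $h_\mu(G,\alpha)=\log\frac32$. Then $H(x_K|y_K)=|K|\log2$ for every
$K$, so $x_K-y_K$ is uniform on $\{\pm1\}^K$ and independent of $y_K$. The
Fourier coefficients of the uniform law on $\{\pm1\}^K$ are powers of
$-\frac12$ and do not vanish. Since $x_K$ is uniform, so is $y_K$. This gives
$h_\mu(G,\alpha)=\log3$, a contradiction.
\end{proof}

\section{The case of a non-amenable sofic group}

\subsection{Sofic entropy of covers and partitions}

Let $\Sigma=\{\sigma_i:G\to\mathrm{Sym}(V_i)\}$ be a sofic approximation of
$G$. Thus the $V_i$ are finite sets and, for fixed $g,h\in G$, the
proportion of $w\in V_i$ with $\sigma_i(gh)w=\sigma_i(g)\sigma_i(h)w$ tends
to $1$, as does the proportion with $\sigma_i(g)w\ne\sigma_i(h)w$ if
$g\ne h$.

Let $\rho$ be the metric of $X$. For $F\in F(G)$, $\delta>0$ and
$\sigma:G\to\mathrm{Sym}(V)$, an {\it $(F,\delta)$-microstate} is a point
$(x_w)\in X^V$ with
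$\frac1{|V|}\sum_w\rho(sx_w,x_{\sigma(s)w})^2<\delta^2$ for all $s\in F$.
Let $N(\U,F,\delta,\sigma)$ be the least number of sets $\prod_{w\in V}U_w$,
$U_w\in\U$, needed to cover these points. Following \cite{Z}, for
$\U\in\mathcal C^o_X$ put
$$\htop^\Sigma(G,\U)=\inf_{F,\delta}\limsup_{i\to\infty}\frac1{|V_i|}\log N(\U,F,\delta,\sigma_i).$$

We regard a partition $\beta$ as the map from $X$ to its set of atoms. For
$\mu\in\M(X,G)$, a map $\phi:V\to\beta$ is an {\it $(F,\delta)$-model} if
the law of $(\phi(\sigma(g)w))_{g\in F}$, for uniform $w\in V$, is within
$\delta$ in $\ell^1$ of the $\mu$-law of $(\beta(gx))_{g\in F}$. If
$\beta\succeq\alpha$, each model induces a labelling $V\to\alpha$. Let
$n(\alpha,\beta,F,\delta,\sigma)$ be the number of labellings so induced.
Kerr's entropy of $\alpha$ (see \cite{K} and \cite[Section 2]{H}) is
$$h^\Sigma_\mu(G,\alpha)=\inf_{\beta\succeq\alpha}\inf_{F,\delta}
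\limsup_{i\to\infty}\frac1{|V_i|}\log n(\alpha,\beta,F,\delta,\sigma_i).$$
It is at most Bowen's entropy \cite{Bo} of the process $\alpha$, which is
the term $\beta=\alpha$. If $G$ is amenable then
$\htop^\Sigma(G,\U)=\htop(G,\U)$ by \cite[Section 6]{Z}, and
$h_\mu^\Sigma(G,\alpha)=h_\mu(G,\alpha)$ by \cite{K} and
\cite[Appendix A]{H}.

Our aim is the following theorem.

\begin{thm}\label{gap}
Let $G$ be a non-amenable sofic group and $C>0$. There are a full shift $X$
over a finite alphabet and a clopen cover $\U$ of $X$ such that, for the
uniform Bernoulli measure $\mu$ and every sofic approximation $\Sigma$,
$$\inf_{\alpha\in\mathcal P_X,\ \alpha\succeq\U}h^\Sigma_\mu(G,\alpha)>C\,\htop^\Sigma(G,\U)\ge0.$$
\end{thm}

\begin{cor}\label{char}
For a countable infinite sofic group $G$ with a sofic approximation
$\Sigma$, the following are equivalent, where $(X,G)$ ranges over all
$G$-systems, $\U$ over $\mathcal C_X^o$ and $\mu$ over $\M(X,G)$.
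\begin{enumerate}
\item $G$ is amenable.
\item $\htop^\Sigma(G,\U)=\sup_\mu\inf_{\alpha\succeq\U}h^\Sigma_\mu(G,\alpha)$ always holds.
\item $\htop^\Sigma(G,\U)=\inf_{\alpha\succeq\U}\sup_\mu h^\Sigma_\mu(G,\alpha)$ always holds.
\item For some $C>0$,
$\inf_{\alpha\succeq\U}h^\Sigma_\mu(G,\alpha)\le C\,\htop^\Sigma(G,\U)$ always holds.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, (1) implies (2) and (3). Each of these implies (4)
with $C=1$, and (4) implies (1) by Theorem \ref{gap}.
\end{proof}

The proof of Theorem \ref{gap} uses a linear system which is almost solvable
on every finite graph, but not by any equivariant measurable rule. We then
build a cover which turns unsolved equations into entropy, and iterate the
construction $k$ times to make the loss large.

\subsection{A linear system}

Let $G$ be non-amenable. By Kesten's theorem \cite{Ke}, the averaging
operator of some finite symmetric set has norm less than $1$ on $\ell^2(G)$.
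Taking a power, we get a list $s_1,\dots,s_D\in G$, with repetitions allowed
and $D\ge8$, whose averaging operator has norm at most $\frac18$. Write
$[D]=\{1,\dots,D\}$. For a Bernoulli shift $(\Omega,\mathbb P)$, the
representation on the mean zero functions embeds in a multiple of the
regular representation \cite[Chapter 2]{KL}. Hence for each measurable
$W\subseteq\Omega$,
\begin{equation}\label{mixing}
\frac1D\sum_{j\in[D]}\mathbb P(W\cap s_j^{-1}W)\le\mathbb P(W)^2+\tfrac18\mathbb P(W).
\end{equation}
Fix an integer $k>400C$ and a prime $q$ with
\begin{equation}\label{q}
q-1\ge\max\{4^{D+4},\,2(4D)^k\}.
\end{equation}
Let $\F$ be the field with $q$ elements and $Q=\F^*\times\F$. Let $A$ be the
Cauchy matrix $(1/(i+j))_{i,j\in[D]}$ over $\F$. All its square submatrices
are invertible. So, writing $|v|$ for the number of non-zero entries,
\begin{equation}\label{mds}
|v|+|Av|\ge D+1\quad\text{for }0\ne v\in\F^D.
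\end{equation}
For $a\in\F^D$ let $\Sol(a)$ be the set of $c=(c^+,c^-)\in Q^D\times Q^D$ of
the form
$$c^+_j=(\lambda,u_j),\quad c^-_j=(\lambda,v_j),\quad\text{where }
\lambda\in\F^*,\ u,v\in\F^D,\ u=\lambda Av+a.$$
These sets are non-empty and pairwise disjoint. One should think of $c$ as
the values proposed by a vertex for its $D$ outgoing and $D$ incoming edges.

\begin{lem}\label{finite}
Let $\pi_1,\dots,\pi_D$ be permutations of a finite set $V$, and let
$a:V\to\F^D$. There are $c(w)\in\Sol(a(w))$, $w\in V$, such that
$c^+_j(w)=c^-_j(\pi_jw)$ for all but at most $D|V|/(q-1)$ pairs $(w,j)$.
\end{lem}

\begin{proof}
On $(\F^D)^V$ define $(\Pi u)_j(w)=u_j(\pi_j^{-1}w)$ and
$(Tu)(w)=A(\Pi u)(w)$. The kernels of $I-\lambda T$, $\lambda\in\F^*$, are
eigenspaces of $T$ for distinct eigenvalues. So one of them has dimension
$r\le D|V|/(q-1)$. For this $\lambda$ the range of $I-\lambda T$ has a
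complement spanned by $r$ coordinate vectors. Hence there is $u$ such that
$\tilde u=\lambda Tu+a$ differs from $u$ in at most $r$ coordinates. Put
$c^+_j(w)=(\lambda,\tilde u_j(w))$ and $c^-_j(w)=(\lambda,(\Pi u)_j(w))$. Then
$c(w)\in\Sol(a(w))$ and $c^-_j(\pi_jw)=(\lambda,u_j(w))$.
\end{proof}

Let $B$ be a finite set, $X=(\F^D\times B)^G$ and $\mu$ the uniform
Bernoulli measure. Write $x_e=(a(x),b(x))$.

\begin{lem}\label{nolocal}
If $c:X\to Q^D\times Q^D$ is Borel and $c(x)\in\Sol(a(x))$ for all $x$, then
$$\frac1D\sum_{j\in[D]}\mu\{x:c^+_j(x)\ne c^-_j(s_jx)\}\ge\frac1{100}.$$
\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of non-zero vectors of the form $u-\lambda Av$
with $\lambda\in\F^*$ and $|u|+|v|\le D-2$. Then
$|\mathcal E|\le(q-1)\binom{2D}{D-2}q^{D-2}\le q^D/128$ by \eqref{q}.

\medskip
\noindent{\bf Claim.} If $c\in\Sol(a)$, $c'\in\Sol(a')$, $c\ne c'$ and
$a-a'\notin\mathcal E$, then $c$ and $c'$ differ in at least $D-1$ of their
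$2D$ coordinates.

\begin{proof}[Proof of Claim]
If $\lambda\ne\lambda'$ they differ everywhere. Otherwise
$(u-u')-\lambda A(v-v')=a-a'$. Use \eqref{mds} if $a=a'$, and the definition
of $\mathcal E$ if $a\ne a'$.
\end{proof}

Let $\Omega=X\times X\times[0,1]^G$ carry the product $\mathbb P$ of $\mu$,
$\mu$ and the product Lebesgue measure. This is a Bernoulli shift. For
$\omega=(x,x',r)$ and $t\in[0,1]$, let $x^t_g=x'_g$ if $r_g<t$, and
$x^t_g=x_g$ otherwise. The map $\omega\mapsto x^t$ is equivariant and has law
$\mu$. Put $p(t)=\mathbb P(c(x)\ne c(x^t))$. If $c$ depends on finitely many
coordinates then $p$ is continuous. Changing $c$ on a set of measure
$\epsilon$ changes $p$ by at most $2\epsilon$, so $p$ is continuous in
general. Now $p(0)=0$, and $p(1)\ge1-q^{-D}$ because $c(x)$ determines
$a(x)$. Fix $t$ such that $W=\{\omega:c(x)\ne c(x^t)\}$ has measure
$\frac18$.

Let $\Delta$ be the number of coordinates in which $c(x)$ and $c(x^t)$
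differ. The vector $a(x)-a(x^t)$ is zero if $r_e\ge t$, and is uniform given
$r_e<t$. So the Claim gives
$$\E\Delta\ge(D-1)\big(\tfrac18-\tfrac1{128}\big)\ge\tfrac{105}{1024}D.$$

Let $Y_j=\{x:c^+_j(x)\ne c^-_j(s_jx)\}$ and $\theta=\frac1D\sum_j\mu(Y_j)$.
If neither $x$ nor $x^t$ lies in $Y_j$, then the conditions
$c^+_j(x)\ne c^+_j(x^t)$ and $c^-_j(s_jx)\ne c^-_j(s_jx^t)$ are equivalent,
and they imply $\omega\in W\cap s_j^{-1}W$. By invariance of $\mathbb P$,
each of the coordinates $c_j^+$, $c_j^-$ therefore contributes at most
$2\mu(Y_j)+\mathbb P(W\cap s_j^{-1}W)$ to $\E\Delta$. By \eqref{mixing},
$\E\Delta\le4D\theta+D/16$. Hence $\theta\ge\frac{41}{4096}>\frac1{100}$.
\end{proof}

\subsection{The cover}

Define finite sets of {\it labels} by $\Lambda_0=\{*\}$ and
$\Lambda_{i+1}=\Lambda_i\times\Lambda_i\times Q$. The label of an edge thus
records labels of its tail and head, and a value. A {\it path} $p$ of length
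$|p|$ is a word in the $2D$ letters $j^+,j^-$, $j\in[D]$. Its {\it type}
$\tau(p)\in[D]^{|p|}$ is obtained by deleting the signs. Put
$$g_\emptyset=e,\qquad g_{pj^+}=g_p,\qquad g_{pj^-}=s_j^{-1}g_p.$$
A {\it scheme} $\ell$ assigns a label $\ell(p)\in\Lambda_{|p|}$ to each path
with $|p|\le k$. It is {\it admissible at $x$} if for each $p$ with $|p|<k$
there is $c\in\Sol(a(g_px))$ such that for all $j$,
\begin{equation}\label{adm}
\ell(pj^+)\in\{\ell(p)\}\times\Lambda_{|p|}\times\{c^+_j\},\qquad
\ell(pj^-)\in\Lambda_{|p|}\times\{\ell(p)\}\times\{c^-_j\}.
\end{equation}
Choosing labels in order of length, we see that each $x$ has an admissible
scheme.

\begin{lem}\label{lists}
Let $x\mapsto\ell_x$ be Borel, with $\ell_x$ admissible at $x$. For each type
$\tau$ of length at most $k$ put
$L_\tau(x)=\{\ell_{g_p^{-1}x}(p):\tau(p)=\tau\}$. Then
$$\sum_{\tau\in[D]^k}\int|L_\tau|\,d\mu\ge\Big(1+\frac k{200}\Big)D^k.$$
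\end{lem}

\begin{proof}
As $|L_\emptyset|=1$, it suffices to show for each $\tau$ of length less than
$k$ that
\begin{equation}\label{step}
\frac1D\sum_{j\in[D]}\int|L_{\tau j}|\,d\mu\ge\int|L_\tau|\,d\mu+\frac1{200}.
\end{equation}
Note that $1\le|L_\tau(x)|\le2^k<q$. For $l\in L_\tau(x)$, take the first
path $p$ of type $\tau$ with $\ell_y(p)=l$, where $y=g_p^{-1}x$, and put
$l^\pm_j=\ell_y(pj^\pm)$. By \eqref{adm}, the third components of these $2D$
labels form an element $c(x,l)$ of $\Sol(a(x))$. Let
$E^\pm_j(x)=\{l^\pm_j:l\in L_\tau(x)\}$. Since $l^\pm_j$ determines $l$, we
have $|E^\pm_j(x)|=|L_\tau(x)|$. Also
$g_{pj^+}^{-1}x=y=g_{pj^-}^{-1}s_j^{-1}x$. So $E^+_j(x)\subseteq L_{\tau j}(x)$
and $E^-_j(x)\subseteq L_{\tau j}(s_j^{-1}x)$, which gives
\begin{equation}\label{union}
|L_{\tau j}(x)|\ge\tfrac12\Big(|L_\tau(x)|+|L_\tau(s_jx)|+|E^+_j(x)\,\Delta\,E^-_j(s_jx)|\Big).
\end{equation}

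Fix an order on $\F^*$. For a non-empty multiset of fewer than $q$ elements
of $Q$, define its {\it mean} to be $(\lambda,\bar u)$. Here $\lambda$ is the
least first coordinate that occurs, and $\bar u\in\F$ is the average of the
second coordinates of the elements with this first coordinate. Let
$\bar c(x)$ be the coordinatewise mean of the $c(x,l)$, $l\in L_\tau(x)$.
Each $c(x,l)$ has the same $\lambda$ in all its coordinates, and the equation
$u=\lambda Av+a$ is affine. So $\bar c(x)\in\Sol(a(x))$. Moreover
$\bar c^\pm_j(x)$ is the mean of the third components of the members of
$E^\pm_j(x)$. Therefore $\bar c^+_j(x)\ne\bar c^-_j(s_jx)$ forces
$E^+_j(x)\ne E^-_j(s_jx)$. Now integrate \eqref{union}, average over $j$, and
apply Lemma \ref{nolocal} to $\bar c$. This gives \eqref{step}.
\end{proof}

Let $n\ge2$, and from now on take $B=\{1,\dots,n\}^{[D]^k\times\Lambda_k}$.
For a scheme $\ell$ and a map $m$ from the paths of length $k$ to
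$\{1,\dots,n\}$, put
$$U_{\ell,m}=\{x:\ell\text{ is admissible at }x,\text{ and }
b(g_px)(\tau(p),\ell(p))=m(p)\text{ whenever }|p|=k\}.$$
These sets form a clopen cover $\U$ of $X$. Let $M$ be the number of schemes,
which does not depend on $n$.

\begin{lem}\label{upper}
$\htop^\Sigma(G,\U)\le2D^k\log n+\log(2M)$.
\end{lem}

\begin{proof}
Let $F=\{s_1,\dots,s_D\}$, $\sigma:G\to\mathrm{Sym}(V)$ and
$\pi_j=\sigma(s_j)$. For paths, define $\pi_\emptyset=\mathrm{id}$,
$\pi_{pj^+}=\pi_p$ and $\pi_{pj^-}=\pi_j^{-1}\pi_p$. Let $(x_w)$ be an
$(F,\delta)$-microstate. By uniform continuity there is $r>0$ such that
\begin{equation}\label{regular}
(g_px_w)_e=(x_{\pi_pw})_e\quad\text{for all }|p|\le k
\end{equation}
holds provided $\rho(s_jx_v,x_{\pi_jv})<r$ for all $j$ and all $v=\pi_pw$ with
$|p|\le k$. So by Chebyshev's inequality we can fix $\delta$, independent of
$\sigma$, such that \eqref{regular} fails for at most $2^{-k-1}|V|$ sites $w$.

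Let $c(w)\in\Sol(a(x_w))$ be given by Lemma \ref{finite}. Call $w$ {\it good}
if it satisfies \eqref{regular} and
\begin{equation}\label{consistent}
c^-_j(\pi_pw)=c^+_j(\pi_j^{-1}\pi_pw)\quad\text{for all $j$ and all }|p|<k.
\end{equation}
There are at most $2(2D)^{k-1}$ paths of length less than $k$. So by
\eqref{q}, condition \eqref{consistent} fails for at most
$(2D)^k|V|/(q-1)\le2^{-k-1}|V|$ sites. Thus at most $2^{-k}|V|$ sites are not
good.

Define labels recursively by $l^\emptyset(w)=*$ and
$$l^{\tau j}(w)=\big(l^\tau(w),\,l^\tau(\pi_jw),\,c^+_j(w)\big).$$
For a good $w$ put $\ell_w(p)=l^{\tau(p)}(\pi_pw)$. By \eqref{regular} and
\eqref{consistent}, this scheme satisfies \eqref{adm} with
$c=c(\pi_pw)\in\Sol(a(g_px_w))$. Let $z(v,\tau)=b(x_v)(\tau,l^\tau(v))$ for
$v\in V$ and $\tau\in[D]^k$. By \eqref{regular}, $x_w\in U_{\ell_w,m_w}$ with
$m_w(p)=z(\pi_pw,\tau(p))$. For each other $w$, choose any $U_{\ell_w,m_w}$
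containing $x_w$.

The set $\prod_wU_{\ell_w,m_w}$ contains the microstate. It is determined by
the set of good sites, the schemes $\ell_w$, the array $z$, and the maps
$m_w$ at the sites that are not good. Hence
$$N(\U,F,\delta,\sigma)\le2^{|V|}\,M^{|V|}\,n^{D^k|V|}\,n^{(2D)^k2^{-k}|V|}.\qedhere$$
\end{proof}

\begin{lem}\label{lower}
$h^\Sigma_\mu(G,\alpha)\ge\frac k{200}D^k\log n-\log2$ for each Borel
partition $\alpha\succeq\U$. Also $\htop^\Sigma(G,\U)\ge0$.
\end{lem}

\begin{proof}
Attach to each atom of $\alpha$ a pair $(\ell,m)$ such that $U_{\ell,m}$
contains it. For a Borel map $\alpha'$ from $X$ to the set of atoms of
$\alpha$, let $(\ell'_x,m'_x)$ be the pair attached to $\alpha'(x)$. Let $X'$
be the set of $x$ such that $y\in U_{\ell'_y,m'_y}$ for all $y=g_p^{-1}x$
with $|p|=k$. For $x\in X'$ we have
\begin{equation}\label{reveal}
b(x)\big(\tau(p),\ell'_{g_p^{-1}x}(p)\big)=m'_{g_p^{-1}x}(p)\quad\text{for all }|p|=k.
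\end{equation}
Let $R'(x)$ be the number of distinct entries of $b(x)$ that appear in
\eqref{reveal} if $x\in X'$, and let $R'(x)=0$ otherwise. Put
$R=\frac k{200}D^k$. If $\alpha'=\alpha$ then $X'=X$, and
$\mu(R')\ge R+D^k$ by Lemma \ref{lists}. Since $R'\le(2D)^k$, we still have
$\mu(R')>R$ whenever $\mu(\alpha'\ne\alpha)$ is small enough.

Fix $\beta\succeq\alpha$, $F\in F(G)$ and $\delta>0$. Approximate $\beta$ by a
map $\beta':X\to\beta$ depending on finitely many coordinates, and let
$\alpha'$ be the map it induces. Choose $\beta'$ so close to $\beta$ that
$\mu(R')>R$ and the laws of $(\beta'(gx))_{g\in F}$ and
$(\beta(gx))_{g\in F}$ are within $\delta/2$. Then $R'$ also depends on
finitely many coordinates.

Write $\sigma=\sigma_i$ and $V=V_i$. Let $\xi\in(\F^D\times B)^V$ be uniformly
random, and define $\xi^w\in X$ by $\xi^w_g=\xi_{\sigma(g)w}$. Suppose
$\varphi:X\to\R$ depends on finitely many coordinates. Then each
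$\varphi(\xi^w)$ is independent of all but boundedly many of the others, and
has mean $\mu(\varphi)$ for all but $o(|V|)$ sites. So
$\frac1{|V|}\sum_w\varphi(\xi^w)\to\mu(\varphi)$ in probability as
$i\to\infty$. Also there is a set $V'\subseteq V$, independent of $\xi$, with
$|V'|/|V|\to1$, such that for $w\in V'$,
$$\sigma(e)w=w\quad\text{and}\quad\beta'(\xi^{\sigma(g)w})=\beta'(g\xi^w)
\ \text{ for all }g\in F\cup\{g_p^{-1}:|p|=k\}.$$
Hence, for large $i$, the following event has probability at least $\frac12$:
the map $w\mapsto\beta'(\xi^w)$ is an $(F,\delta)$-model, and
$\sum_{w\in V'}R'(\xi^w)\ge R|V|$.

To $\xi$ in this event associate the labelling $w\mapsto\alpha'(\xi^w)$ and
the set $J=\{w\in V':\xi^w\in X'\}$. For $w\in J$, the labelling determines
$\alpha'(g_p^{-1}\xi^w)$ for all $|p|=k$. So by \eqref{reveal} it determines
the positions and the values of $R'(\xi^w)$ entries of the $B$-component of
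$\xi_w$. In all, the labelling and $J$ fix at least $R|V|$ independent
entries of $\xi$, each uniform on $\{1,\dots,n\}$. Each such pair therefore
arises with probability at most $n^{-R|V|}$. As there are at most $2^{|V|}$
sets $J$,
$$n(\alpha,\beta,F,\delta,\sigma_i)\ge2^{-|V|-1}n^{R|V|}.$$
This proves the first assertion. For any $F$ and $\delta$, every
$(\xi^w)_{w\in V}$ is an $(F,\delta)$-microstate once $i$ is large, which
gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We have $k/200>2C$, and $D,k,M$ depend neither on $n$ nor on $\Sigma$. So for
large $n$ the bound in Lemma \ref{lower} exceeds $C$ times the bound in Lemma
\ref{upper}.
\end{proof}

\begin{rem}
If $\alpha$ is clopen we may take $\beta'=\beta=\alpha$ in the proof of Lemma
\ref{lower}, and the labellings counted there are names of microstates. So
the same lower bound holds for $\htop^\Sigma(G,\alpha)$, and the last
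equality in \eqref{new} fails as well. Theorem \ref{gap} does not conflict
with the principle of \cite{Z}. Zhang's measure-theoretic entropy of $\U$ is
at most $\htop^\Sigma(G,\U)$, so it can be far below
$\inf_{\alpha\succeq\U}h_\mu^\Sigma(G,\alpha)$. For amenable groups the two
agree \cite{HYZ,Z}.
\end{rem}

Theorem \ref{gap} rules out every linear bound, but it leaves the following
qualitative question open.

\begin{ques}
Let $G$ be a non-amenable sofic group and $\U\in\mathcal C^o_X$. Does
$\htop^\Sigma(G,\U)=0$ imply
$\inf_{\alpha\succeq\U}h_\mu^\Sigma(G,\alpha)\le0$ for every
$\mu\in\M(X,G)$?
\end{ques}

\end{document}
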